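# Unavoidable correlations of quantization and phase noise in ideal quantum nondemolition measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a quantum nondemolition measurement of photon number with a Gaussian pointer, the dephasing of the field is known to depend on the fractional part of the measurement result. Here, this correlation is analyzed for arbitrary pointer states. An inequality valid for all ideal measurements is derived, and the Gaussian pointer is found to saturate it. The region of resolutions $\delta n$ and phase uncertainties $\delta\phi$ in which no ideal measurement can avoid the correlation is determined exactly. It includes all measurements with $\delta n<1/2$ and $\delta\phi<\pi$, and neither constant can be increased. The statistical weight of the correlation is bounded from below, allowing for a small impurity of the pointer. At a distance $\gamma$ from the edge $\delta n=1/2$, its smallest possible value vanishes exponentially in $\gamma^{-3/2}$.

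## I. Introduction

The reading error of a classical meter and the disturbance it causes can always be made statistically independent. In quantum mechanics, both originate from a single pointer state, the error from its position and the disturbance from its momentum. The uncertainty relation restricts the magnitudes of the two noise terms. It leaves open whether the disturbance can be independent of the reading.

This question arises naturally in quantum nondemolition measurements of photon number, where a resolution $\delta n$ requires phase noise $\delta\phi\ge 1/(2\delta n)$ [1]. Hofmann [2] found that, for a Gaussian pointer, half integer results $n_m$ leave more coherence in the field than integer results. For an input amplitude $\alpha$, the covariance of the quantization $Q=\cos(2\pi n_m)$ and the output amplitude is

$$C(Q,\langle\hat a\rangle_f)=-2\exp\left(-2\pi^2\delta n^2-\frac{1}{8\delta n^2}\right)\alpha. \tag{1}$$

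Its magnitude peaks at $\delta n=1/(2\sqrt\pi)$, which was taken to mark a transitional regime between continuous intensities and resolved photons. The effect was discussed further in [3]. Later work has established the trade-off between resolution and decoherence for general meters [4], sharp uncertainty regions for number and angle [5], and the properties of the intermediate regime under post-selection [6]. To my knowledge, it has not been determined whether the correlation in equation (1) could be removed by choosing another pointer state.

It is shown below that, in an exactly specified region of the $(\delta n,\delta\phi)$ plane, every pure pointer state makes the phase noise depend on the fractional part of the result. At every point outside this region, some pure pointer state removes the dependence completely. The transitional regime thus has a sharp boundary that makes no reference to Gaussian statistics.

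The analysis uses the Zak representation of modular variables [7]. The topological obstruction behind the effect is that of the Balian–Low theorem [8]. Quantitative forms of that theorem are due to Nitzan and Olsen [9] and to Kama [10], who applied the theory of Ginzburg–Landau vortices [11] to the Zak transform. These results exclude a Zak density bounded away from zero at any finite uncertainty. Statistical independence only requires the density to factorize, which is possible at finite uncertainty. The new results here are the exact threshold for factorization and the size of the correlations below it.

In part II, the statistics for an arbitrary pointer are obtained and measures of correlation are defined.

In part III, the general correlation inequality and the exact boundary are derived.

In part IV, the statistical weight of the correlations is bounded, and its behaviour at the straight edges of the boundary is determined.

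In part V, the interpretation and the limitations of the results are discussed.

## II. Photon number measurements with arbitrary pointer states

### A. Resolution and phase noise

The field is coupled to a pointer with $[\hat x,\hat p]=i$ by the unitary $\exp(-i\hat p\hat n)$, and the pointer position is read out as $n_m$. For a pointer wavefunction $\psi(x)$, the measurement operator is

$$\hat M(n_m)=\psi(n_m-\hat n). \tag{2}$$

The resolution $\delta n$ and the phase noise $\delta\phi$ are the standard deviations of $\hat x$ and $\hat p$ in the pointer state. Both are assumed finite. Note that $\delta\phi$ refers to the full phase shift $p$, without reduction modulo $2\pi$. A real Gaussian $\psi$ gives the measurement of [2], with $\delta\phi=1/(2\delta n)$.

The measurement is called ideal if the pointer state is pure. Independent additive readout noise and excess phase noise are described by a mixed pointer state $\sum_i q_i|\psi_i\rangle\langle\psi_i|$. Its impurity is $\mu=1-q_0$, where $q_0$ is the largest eigenvalue.

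### B. Joint statistics of fractional results and phase shifts

The Zak transform [7] of $\psi$ is

$$Z(u,v)=\sum_{m\in\mathbb Z}\psi(u+m)e^{-2\pi imv}=\sum_{m\in\mathbb Z}\tilde\psi(v+m)e^{2\pi i(v+m)u}, \tag{3}$$

where $\tilde\psi(\nu)=\int\psi(x)e^{-2\pi i\nu x}dx$. It is a unitary map onto the square integrable functions on the cell $|u|,|v|\le1/2$, continued by

$$Z(u+1,v)=e^{2\pi iv}Z(u,v),\qquad Z(u,v+1)=Z(u,v). \tag{4}$$

The operators $i\hat p$ and $-2\pi i\hat x$ become

$$D_u=\partial_u,\qquad D_v=\partial_v-2\pi iu. \tag{5}$$

Finite uncertainties therefore correspond to locally square integrable first derivatives of $Z$. Below, $\|\cdot\|$ is the $L^2$ norm, and integrals over $u$ and $v$ extend over the cell.

For a mixed pointer, let $\Psi$ be the vector with components $\sqrt{q_i}Z_i$. For a pure pointer, $\Psi=Z$. Define

$$P(u,v)=|\Psi(u,v)|^2,\qquad f(u)=\int P\,dv,\qquad w(v)=\int P\,du. \tag{6}$$

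By equation (3), $f$ and $w$ are the distributions of $x$ and of $p/2\pi$ modulo one.

Consider now all results $n_m$ with the same fractional part $u$. For any input state $\hat\rho$ of the field,

$$\sum_m\hat M(u+m)\hat\rho\,\hat M^\dagger(u+m)=\int dv\,P(u,v)\,e^{-2\pi iv\hat n}\hat\rho\,e^{2\pi iv\hat n}. \tag{7}$$

Indeed, both sides multiply $\rho_{nn'}$ by $\sum_m\psi(u+m-n)\psi^*(u+m-n')$. The relation extends to mixed pointers by linearity. Thus $P(u,v)$ is the joint probability density of the fractional result $u$ and a phase shift $2\pi v$, whatever the input state.

Two symmetries will be used. A displacement of the pointer only translates $P$. In deriving lower bounds, one may therefore assume $\langle\hat x\rangle=\langle\hat p\rangle=0$, so that

$$\|D_u\Psi\|=\delta\phi,\qquad\|D_v\Psi\|=2\pi\delta n. \tag{8}$$

Replacing $\psi$ by $\tilde\psi$ rotates $P$ by a right angle and exchanges

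$$2\pi\delta n\longleftrightarrow\delta\phi. \tag{9}$$

### C. Measures of correlation

By equation (7), the covariance of $e^{2\pi ijn_m}$ and the conditional output moment $\langle\hat a^k\rangle_f$ is $c_{jk}\langle\hat a^k\rangle_i$, where

$$c_{jk}=\iint\big(P(u,v)-f(u)w(v)\big)e^{2\pi i(ju-kv)}du\,dv. \tag{10}$$

In particular, $C(Q,\langle\hat a\rangle_f)=(c_{1,1}+c_{-1,1})\alpha/2$. For the Gaussian pointer, the overlap integrals $\int e^{2\pi ijx}\psi(x)\psi(x-k)dx$ give

$$c_{jk}=\big((-1)^{jk}-1\big)\exp\left(-2\pi^2j^2\delta n^2-\frac{k^2}{8\delta n^2}\right), \tag{11}$$

which contains equation (1).

The measurement will be called uncorrelated if $P=fw$. The output state is then independent of $u$ for every input. Conversely, such independence for a single coherent input with $\alpha\ne0$ makes all $c_{jk}$ vanish. The peak value and the statistical weight of the correlation are

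$$K=\operatorname{ess\,sup}|P-fw|\le\sum_{j,k}|c_{jk}|,\qquad T=\frac12\iint|P-fw|\,du\,dv. \tag{12}$$

### D. Limitations of the lowest order correlation

Two examples show why the whole family $c_{jk}$ is needed once the pointer is arbitrary.

First, the lowest order can cancel well inside the transitional regime. Let $|m\rangle$ be the oscillator states of the pointer whose ground state is the Gaussian with $\delta n=1/(2\sqrt\pi)$. Consider $\sqrt{1-\xi^2}\,|0\rangle-\xi|8\rangle$ for $0\le\xi\le0.2$. These states have

$$\delta\phi^2=4\pi^2\delta n^2=\pi(1+16\xi^2)<\pi^2.$$

Their fourfold symmetry makes the four coefficients $c_{\pm1,\pm1}$ real and equal to $\langle\hat U\hat V\rangle-\langle\hat U\rangle^2$, where $\hat U=e^{2\pi i\hat x}$ and $\hat V=e^{-i\hat p}$. The operators $\hat U$ and $-\hat U\hat V$ are displacements by $i\sqrt\pi$ and $(1+i)\sqrt\pi$. With $z=2\pi^4\xi\sqrt{1-\xi^2}/\sqrt{8!}$,

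$$\langle\hat U\rangle=e^{-\pi/2}(1-\xi^2-z)+r_1,\qquad\langle\hat U\hat V\rangle=-e^{-\pi}(1-\xi^2-16z)+r_2,$$

where the diagonal terms of $|8\rangle$ obey $|r_1|,|r_2|\le\xi^2$. At $\xi=0.2$, one has $z=0.1901\ldots$, so $|\langle\hat U\rangle|<0.201$ and $\langle\hat U\hat V\rangle>0.049$. Hence $c_{11}$ is positive there. It is negative at $\xi=0$, so it vanishes in between.

Second, the lowest order can be large at low resolution. Let $r(v)^2=P(u,v)/f(u)$, and let $\eta(u)=\int e^{-2\pi iv}r^2dv$ be the conditional coherence. Choose the origin of $v$ so that $\eta\ge0$. Integration by parts gives $\eta=-\pi^{-1}\int\sin(2\pi v)\,rr'dv$, and hence the number–phase relation [12]

$$\frac{|\eta|^2}{1-|\eta|^2}\le\frac{\|r'\|^2}{\pi^2}.$$

The average of the right side over $u$ is $\|\partial_v\sqrt P\|^2/\pi^2\le4\delta n^2$. Since $|C/\alpha|^2$ is at most the average of $|\eta|^2$, Jensen's inequality yields

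$$|C(Q,\langle\hat a\rangle_f)|\le\frac{2\delta n}{\sqrt{1+4\delta n^2}}\,|\alpha|. \tag{13}$$

To approach this limit, take a comb of the type used in [13], with narrow peaks at all integers and half integers under an envelope $e^{-x^2/4\sigma^2}$. Give the integer peaks alternating signs and the half integer peaks equal signs. In the limit of narrow peaks, Poisson summation gives $\delta n=\sigma$ and $C=-e^{-1/8\sigma^2}\alpha$, up to terms exponentially small in $\sigma^2$. The supremum of $|C/\alpha|$ at large $\delta n$ is therefore $1-1/(8\delta n^2)+O(\delta n^{-4})$, far above the Gaussian maximum $2e^{-\pi}\approx0.086$.

The transitional regime is thus not the only place where correlations can occur. It is distinguished by the impossibility of removing all of them.

## III. The boundary of the transitional regime

### A. Lower bounds for the marginal distributions

As in other sharp uncertainty relations [5], the relevant trade-off is described by a ground state problem. For $\omega\ge0$, let $\mathcal E(\omega)$ be the lowest eigenvalue of the confined oscillator

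$$-\chi''+\omega^2\theta^2\chi=\mathcal E\chi,\qquad\chi(\pm\pi)=0, \tag{14}$$

and let $\chi_\omega$ be its normalized positive ground state. Then $\mathcal E(0)=1/4$. For $\omega>0$, $\mathcal E$ is the smallest root of ${}_1F_1(\tfrac14-\tfrac{\mathcal E}{4\omega};\tfrac12;\pi^2\omega)=0$. Define

$$G(A,B)=\max\left\{0,\;1-\inf_{\omega\ge0}\sqrt{\frac{A^2+\omega^2B^2}{\mathcal E(\omega)}}\right\}. \tag{15}$$

For any pointer, pure or mixed, set $g=\sqrt f$ and $h=\sqrt w$. These are the norms of $\Psi$ at fixed $u$ and at fixed $v$. They are periodic and absolutely continuous, with

$$gg'=\operatorname{Re}\int\Psi^\dagger D_u\Psi\,dv,\qquad hh'=\operatorname{Re}\int\Psi^\dagger D_v\Psi\,du. \tag{16}$$

The Schwarz inequality and equation (8) give

$$\|g'\|\le\delta\phi,\qquad\|h'\|\le2\pi\delta n. \tag{17}$$

Also, $\|2\pi vh\|\le\delta\phi$, since reducing $p$ to the interval $[-\pi,\pi]$ cannot increase $|p|$.

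Let $s=\min g$ and $t=\min h$, both at most one. The function $h-t$ is nonnegative and vanishes at some point of the circle. Cut the circle there, and let $h_*$ be the symmetric decreasing rearrangement of $h-t$ on $[-1/2,1/2]$. It vanishes at both ends. The rearrangement inequalities of Pólya–Szegő and Hardy–Littlewood [14] give

$$\|h_*'\|\le\|h'\|,\qquad\|vh_*\|\le\|v(h-t)\|\le\|vh\|,$$

while $\|h_*\|=\|h-t\|\ge1-t$. Using $h_*$ as a trial function in equation (14), with $\theta=2\pi v$,

$$\mathcal E(\omega)(1-t)^2\le\frac{\|h'\|^2}{4\pi^2}+\omega^2\|2\pi vh\|^2\le\delta n^2+\omega^2\delta\phi^2. \tag{18}$$

Thus $t\ge G(\delta n,\delta\phi)$. The same argument applies to $g$ with the exchange (9). Therefore

$$st\ge\Delta,\qquad\Delta=G(\delta n,\delta\phi)\;G\!\left(\frac{\delta\phi}{2\pi},\,2\pi\delta n\right). \tag{19}$$

The case $\omega=0$ reads

$$\|g'\|\ge\pi(1-s),\qquad\|h'\|\ge\pi(1-t). \tag{20}$$

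In the rectangle $\delta n<1/2$, $\delta\phi<\pi$, it gives the elementary bounds

$$s\ge\gamma_\phi=1-\frac{\delta\phi}{\pi},\qquad t\ge\gamma_n=1-2\delta n,\qquad\Delta\ge\Delta_0=\gamma_n\gamma_\phi>0. \tag{21}$$

Limited phase noise prevents any fractional result from being excluded, and good resolution prevents any phase shift from being excluded.

### B. The vortex in the Zak representation

The joint distribution behaves differently, because the boundary conditions (4) enforce a vortex. Let $Y$ be any scalar function obeying (4) with locally square integrable first derivatives, and set $\epsilon=\|(1-|Y|)_+\|$. Then, for every $\lambda>0$,

$$\epsilon^2\ge10^{-5}\min(\lambda,\lambda^{-1})\exp\left[-\frac2\pi\left(\lambda\|D_uY\|^2+\lambda^{-1}\|D_vY\|^2\right)\right]. \tag{22}$$

This is a quantitative Balian–Low estimate of the kind found in [9,10]. Since the dependence on $\lambda$ will be needed, a derivation is included. It follows the growing disk method of Sandier and Jerrard [11].

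Both sides of (22) are continuous in the norm $\|Y\|+\|D_uY\|+\|D_vY\|$, and the Zak transforms of Schwartz functions are dense in this norm. It is therefore sufficient to treat smooth $Y$. The substitution $u=\sqrt\lambda\,u'$, $v=v'/\sqrt\lambda$ gives a torus of unit area whose shorter side $\ell$ satisfies $\ell^2=\min(\lambda,\lambda^{-1})$. With $R=|Y|$, the energy in (22) splits as

$$\lambda\|D_uY\|^2+\lambda^{-1}\|D_vY\|^2=\|\nabla R\|^2+E_J,\qquad E_J=\int R^2|\mathbf J|^2.$$

Here $\mathbf J=\nabla\arg Y-(0,2\pi u')$ is a periodic vector field with curl $-2\pi$ wherever $R>0$.

If $R>0$ on a circle of radius $r$, the circulation of $\mathbf J$ around it is $2\pi(d-\pi r^2)$, where $d$ is the integer winding number of $Y$. If finitely many disjoint disks contain all zeros of $Y$ in their interiors, Stokes' theorem on their complement gives

$$\sum_i d_i=1. \tag{23}$$

Let $\Lambda(b)$ be the length of the level set $R=b$. The coarea formula gives

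$$\int_{3/4}^{7/8}(1-b)\Lambda(b)\,db\le\int(1-R)_+|\nabla R|\le\epsilon\|\nabla R\|.$$

The weight $1-b$ has integral $3/128$. By Sard's theorem, there is thus a regular value $b\in(3/4,7/8)$ whose level set has length

$$\Lambda\le43\,\epsilon\|\nabla R\|. \tag{24}$$

Suppose first that $\Lambda<\ell/8$. Enclose each closed curve of the level set in a disk whose radius equals the length of the curve. Whenever two disks meet, replace them by a disk containing both, with the sum of their radii. This produces disjoint disks of total radius $\Lambda$.

Their complement is connected and has area at least $1-\pi/64$, and $R-b$ has a fixed sign on it. If the sign is negative, then $\epsilon^2\ge(1-\pi/64)/64$ and (22) holds. Otherwise $R>3/4$ outside the disks. Equation (23) then applies, and in particular $\Lambda>0$.

Now expand all disks about their centers at a common relative rate, merging them on contact, until the total radius is $\ell/8$. No area is swept twice, and at each stage at least one disk has $d\ne0$. By the Schwarz inequality, its boundary contributes

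$$\oint R^2|\mathbf J|^2\ge\frac9{16}\,\frac{2\pi(1-\pi/64)^2}{r}\ge\frac\pi r.$$

Since $dr/r$ equals the relative increase of the total radius, $E_J\ge\pi\ln(\ell/8\Lambda)$. Equivalently,

$$\Lambda\ge\frac\ell8\,e^{-E_J/\pi}, \tag{25}$$

which is also true if $\Lambda\ge\ell/8$.

Combining (24) and (25) with $\|\nabla R\|^2\le(\pi/2e)\exp(2\|\nabla R\|^2/\pi)$ gives (22), because $2e/(344^2\pi)>10^{-5}$.

### C. The correlation inequality

For a pure pointer, $P=|Z|^2$ has essential infimum zero. Otherwise, a multiple of $Z$ would have $\epsilon=0$, contradicting (22). This is the Balian–Low theorem. On the other hand, $fw\ge s^2t^2$ everywhere. With equation (19), it follows that *every ideal measurement satisfies*

$$\boxed{\;\sum_{j,k}|c_{jk}|\;\ge\;K\;\ge\;f_{\min}\,w_{\min}\;\ge\;\Delta^2.\;} \tag{26}$$

In particular,

$$K\ge(1-2\delta n)^2\left(1-\frac{\delta\phi}{\pi}\right)^2\qquad\text{for }\delta n<\tfrac12,\ \delta\phi<\pi. \tag{27}$$

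The Gaussian pointer saturates the first two inequalities in (26) at every resolution. Since $\psi$ is even, the terms of equation (3) cancel in pairs at $u=v=1/2$, so $P$ vanishes there. The periodized Gaussians $f$ and $w$ have their minima at $1/2$. By equation (11), only odd $j$ and $k$ contribute to the Fourier series of $P-fw$, and all its terms are negative at this point. Hence

$$\sum_{j,k}|c_{jk}|=K=f_{\min}w_{\min}.$$

At $\delta n=1/(2\sqrt\pi)$, the common value is about $8e^{-\pi}\approx0.346$. *Among all ideal measurements with the same quantization fringes $f$ and the same average dephasing $w$, the Gaussian measurement of [2] has the smallest values of $K$ and of $\sum|c_{jk}|$.*

The bound (27) also survives any corrective phase shift conditioned on $u$. Such a correction replaces $P(u,v)$ by $P(u,v+\vartheta(u))$. It preserves $f$, the essential infimum of $P$, and the inequality $\|\partial_v\sqrt P\|\le2\pi\delta n$. The last property implies $\|h'\|\le2\pi\delta n$ for the corrected marginal, so equation (20) still gives $t\ge\gamma_n$. Within the rectangle, the shape of the phase noise distribution must therefore depend on the measurement result.

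### D. Measurements without correlations

It remains to show that $\Delta>0$ is the exact condition. Suppose that a pair of positive numbers satisfies $G(\delta n,\delta\phi)=0$, that is,

$$\delta n^2+\omega^2\delta\phi^2\ge\mathcal E(\omega)=\|\chi_\omega'\|^2+\omega^2\|\theta\chi_\omega\|^2\qquad\text{for all }\omega\ge0. \tag{28}$$

The case $\omega=0$ requires $\delta n\ge1/2$.

Consider the pointer whose momentum wavefunction is $\chi_\omega(p)$ for $|p|\le\pi$ and zero elsewhere. Only one term of the second sum in equation (3) contributes. Thus $P$ is independent of $u$, and the measurement is uncorrelated. Its resolution is $\|\chi_\omega'\|$ and its phase noise is $\|\theta\chi_\omega\|$.

The ground state is nondegenerate, so both quantities are continuous in $\omega$. The resolution equals $1/2$ at $\omega=0$. It diverges as $\omega\to\infty$, because $\mathcal E(\omega)=O(\omega)$ forces $\|\theta\chi_\omega\|\to0$.

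If $\delta n>1/2$, choose $\omega>0$ with $\|\chi_\omega'\|=\delta n$. Equation (28) then gives $\|\theta\chi_\omega\|\le\delta\phi$. If $\delta n=1/2$, equation (28) and $\|\chi_\omega'\|\ge1/2$ give $\|\theta\chi_\omega\|\le\delta\phi$ for all $\omega>0$, and hence also for $\omega=0$.

In both cases, the pointer has the required resolution and at most the required phase noise. Multiplying its real wavefunction $\psi(x)$ by $e^{i\kappa\cos2\pi x}$ leaves $P$ and the resolution unchanged and adds $2\pi^2\kappa^2$ to the phase variance. The value $\delta\phi$ can therefore be reached exactly. If the other factor of $\Delta$ vanishes, the symmetry (9) provides the pointer.

Together with (26), this gives the central result. *An uncorrelated ideal measurement with resolution $\delta n$ and phase noise $\delta\phi$ exists if and only if $\Delta=0$.*

The boundary of the region $\Delta>0$ consists of the straight edge

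$$\delta n=\tfrac12,\qquad\sqrt{\pi^2/3-2}\le\delta\phi\le\pi, \tag{29}$$

the curve $(\delta n,\delta\phi)=(\|\chi_\omega'\|,\|\theta\chi_\omega\|)$ starting from its lower end at $\delta\phi\approx1.136$, and the images of both under (9).

Confinement implies $\mathcal E(\omega)>\omega$. Choosing $\omega=A/B$ in equation (15) then shows that the entire minimum uncertainty hyperbola lies inside the region. Along the symmetry axis $\delta\phi=2\pi\delta n$, the correlation is unavoidable from the maximum of equation (1), where $\delta n\,\delta\phi=1/2$, up to $\delta n\,\delta\phi=\pi/2$.

## IV. Statistical weight of the correlations

### A. A lower bound including impure pointers

A large peak value $K$ might be confined to very rare events. It is therefore useful to bound the weight $T$ as well. Consider any pointer with $\Delta>0$, and define

$$Y=\frac{\sqrt{q_0}\,Z_0}{g(u)h(v)}.$$

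This function obeys (4). Since $\iint(fw-P)_+=T$ and $\iint(P-q_0|Z_0|^2)=\mu$,

$$\epsilon^2\le\iint(1-|Y|^2)_+\le\frac{T+\mu}{s^2t^2}. \tag{30}$$

The function $ghD_uY$ is one component of the vector $D_u\Psi-(g'/g)\Psi$. By equations (8) and (16), this vector has squared norm $\delta\phi^2-\|g'\|^2$. The same reasoning applies to $D_v$, so

$$\|D_uY\|^2\le\frac{\delta\phi^2-\|g'\|^2}{s^2t^2},\qquad\|D_vY\|^2\le\frac{4\pi^2\delta n^2-\|h'\|^2}{s^2t^2}. \tag{31}$$

The uncertainty spent on shaping the marginals is thus unavailable for shrinking the vortex core. Inserting (30) and (31) into (22) with $\lambda=1$ gives, throughout the region $\Delta>0$,

$$T+\mu\ge10^{-5}\Delta^2\exp\left(-\frac{2(\delta\phi^2+4\pi^2\delta n^2)}{\pi\Delta^2}\right). \tag{32}$$

In the rectangle, the subtracted terms improve the exponent. Equation (20) gives

$$\delta\phi^2-\|g'\|^2\le\pi^2\left[(1-\gamma_\phi)^2-(1-s)^2\right]\le2\pi^2(s-\gamma_\phi).$$

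Using $(s-\gamma_\phi)/s^2\le1/(4\gamma_\phi)$ and $t\ge\gamma_n$, and treating $D_v$ in the same way,

$$\|D_uY\|^2\le\frac{\pi^2}{2\gamma_\phi\gamma_n^2},\qquad\|D_vY\|^2\le\frac{\pi^2}{2\gamma_\phi^2\gamma_n}.$$

Choose $\lambda=\sqrt{\gamma_n/\gamma_\phi}$, for which $\min(\lambda,\lambda^{-1})\ge\sqrt{\Delta_0}$. Then *every pointer, pure or mixed, with $\delta n<1/2$ and $\delta\phi<\pi$ satisfies*

$$T+\mu\ge10^{-5}\,\Delta_0^{5/2}\exp\left(-2\pi\,\Delta_0^{-3/2}\right). \tag{33}$$

The impurity term cannot be omitted. Displace the Gaussian with $\delta n=1/(2\sqrt\pi)$ by a random vector distributed uniformly over $|x|\le1/2$, $|p|\le\pi$. This averages $P$ over all translations, so $P=1$ and $T=0$. The resulting variances, $\delta n^2=1/(4\pi)+1/12$ and $\delta\phi^2=\pi+\pi^2/3$, still lie inside the rectangle.

### B. Disappearance of the correlations at the edge

Fix $\delta\phi_0$ with $\sqrt{\pi^2/3-2}<\delta\phi_0<\pi$. Let $K_*(\gamma)$ and $T_*(\gamma)$ be the infima of $K$ and $T$ over ideal measurements with $\delta\phi\le\delta\phi_0$ and $\delta n\le(1-\gamma)/2$. Then, *as $\gamma\to0$,*

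$$K_*(\gamma)\asymp\gamma^2,\qquad\ln\frac1{T_*(\gamma)}\asymp\gamma^{-3/2}. \tag{34}$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants depending only on $\delta\phi_0$. By the symmetry (9), the same laws hold at the edge $\delta\phi=\pi$.

The lower bounds on $K_*$ and $T_*$ follow from (27) and (33). For the upper bounds, a pointer with a narrow anisotropic vortex will be constructed.

Set $\tau=3\gamma$ and $y=1/2-|v|$, and define

$$H(y)=\sqrt2\,(\sin\pi y+\tau),\qquad\beta(y)=\max\left\{\tau^{1/4}\sqrt y,\;\Big(\frac\pi2+\tau\Big)\frac{\pi y}{\pi y+\tau}\right\}.$$

For small $\tau$, $\beta$ increases from $0$ to $\pi/2$ on $0\le y\le1/2$. Its first branch applies below a single crossing point $y_1\asymp\tau^{5/2}$. With a constant $0<\kappa\le1$ to be chosen later, put

$$L=\kappa\tau^{-3/2},\qquad y_0=y_1e^{-L},\qquad\varrho=1-\cos\beta(y_0)\asymp\tau^{1/2}y_0.$$

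The pointer is defined by

$$Z=\frac{e^{2\pi iuv}HF}{\sqrt{\mathcal N}},\qquad F=\frac{\zeta}{\max(|\zeta|,\varrho)},\qquad\zeta=1+e^{-2\pi iu\operatorname{sgn}v}\cos\beta(y). \tag{35}$$

At $v=0$, one has $\zeta=1$. At $v=\pm1/2$, one has $e^{2\pi iuv}\zeta=2\cos\pi u$. Hence $Z$ extends to a locally Lipschitz function obeying (4). Since $|F|=1$ for $y\ge y_0$, the normalization is

$$\mathcal N=1+\frac{8\tau}\pi+O(\tau^2). \tag{36}$$

By equation (5), the uncertainties satisfy

$$2\pi\delta n\le\frac{\|\partial_v(HF)\|}{\sqrt{\mathcal N}},\qquad\delta\phi\le\frac{\|2\pi vH\|+\|H\partial_uF\|}{\sqrt{\mathcal N}}. \tag{37}$$

The strip $y<y_0$ is negligible in both expressions. There, $H=O(\tau)$, $|\partial_u\zeta|\le2\pi$ and $|\partial_y\zeta|\le\tau^{1/2}$. Moreover,

$$|\partial F|\le\frac{|\partial\zeta|}{\max(|\zeta|,\varrho)},\qquad\int\frac{du}{\max(|\zeta|,\varrho)^2}=O(1/\varrho).$$

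The strip thus contributes $O(\tau^{5/2})$ to $\|\partial_v(HF)\|^2$ and $O(\tau^{3/2})$ to $\|H\partial_uF\|^2$.

For $y>y_0$, the series $\arg(1+re^{i\theta})=\sum_{m\ge1}(-1)^{m+1}r^m\sin(m\theta)/m$ gives

$$\int|\partial_yF|^2du=\frac{\beta'^2}2,\qquad\int|\partial_uF|^2du=2\pi^2\cot^2\beta. \tag{38}$$

For $y_0<y<y_1$, one has $H^2=2\tau^2(1+o(1))$, $\beta'^2=\tau^{1/2}/(4y)$ and $\cot^2\beta\le\tau^{-1/2}/y$. Therefore

$$\int_{y_0}^{y_1}H^2\beta'^2dy=\frac{\kappa\tau}2(1+o(1)),\qquad\int_{y_0}^{y_1}H^2\cot^2\beta\,dy\le2\kappa+o(1).$$

For $y>y_1$, use $H^2\le2(\pi y+\tau)^2$ and $\cot\beta\le\frac\pi2(\frac\pi2-\beta)/\beta\le\tau/(2y)$. This gives

$$\int_{y_1}^{1/2}H^2\beta'^2dy\le2\pi\tau\Big(\frac\pi2+\tau\Big)^2,\qquad\int_{y_1}^{1/2}H^2\cot^2\beta\,dy=O\Big(\tau^2+\frac{\tau^4}{y_1}\Big)=o(1).$$

Finally, $\|\partial_vH\|^2=\pi^2$ and $\|2\pi vH\|^2\to\pi^2/3-2$. Adding the contributions from both signs of $v$ and using equations (36)–(38),

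$$4\pi^2\delta n^2\le\pi^2-\Big(8\pi-\frac{\pi^3}2-\frac\kappa2-o(1)\Big)\tau\le\pi^2-9\tau,$$

$$\delta\phi\le\sqrt{\pi^2/3-2}+\sqrt{8\pi^2\kappa}+o(1).$$

Since $\tau=3\gamma$, the first line implies $\delta n\le(1-\gamma)/2$. For a sufficiently small fixed $\kappa$, the second implies $\delta\phi\le\delta\phi_0$ at all small $\gamma$.

The density $P$ differs from the $u$-independent function $H^2/\mathcal N$ only in the strip $y<y_0$, and there by $O(\tau^2)$. Thus $P-w$ is $O(\tau^2)$ in the strip and zero outside, and $f=1+O(\tau^2y_0)$. It follows that $K=O(\tau^2)$ and $T=O(\tau^2y_0)\le\exp(-\kappa\tau^{-3/2})$ for small $\tau$. This completes the derivation of (34).

## V. Conclusions and outlook

### A. Interpretation of the unavoidable correlations

The correlation found in [2] is the equality case of a relation obeyed by all ideal pointer measurements. For $\Delta>0$, each fractional result and each phase shift has a probability density bounded away from zero. Their joint density has no such bound, because a pure pointer state carries a vortex. Independence becomes possible exactly when the uncertainties are large enough for one of the marginal densities to vanish somewhere.

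This also clarifies the sense in which the effect is nonclassical. By equation (7), a classical random phase shifter can reproduce the statistics once the integer part of the result is discarded, so a nonzero correlation alone is not a witness of nonclassicality. However, a classical pointer can have independent position and momentum at any values of their variances. The specifically quantum feature is that an ideal measurement with $\Delta>0$ cannot be made uncorrelated.

Some limitations should be noted. The results concern the linear pointer model of equation (2). The constants in (32) and (33) are not optimized, and these bounds are numerically very small; their role is to establish positivity and the exponent $3/2$. The exact decay rates along the curved parts of the boundary remain open, as does the exact region for pointers of unrestricted impurity.

### B. Experimental possibilities

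The coefficients $c_{jk}$ can be obtained by sorting heterodyne data on the output field according to the fractional part of $n_m$. For a bright coherent input, the heterodyne phase reveals the shift $2\pi v$ directly, so that $P(u,v)$ can be recorded as a histogram. The quantities $f_{\min}$ and $w_{\min}$ in (26) are available separately from the quantization fringes and the unconditional phase distribution.

The boundary itself could be tested by shaping the pointer. The state $\psi(x)\propto\cos(\pi x)/(1-4x^2)$, which corresponds to $\omega=0$, has $\delta n=1/2$ and $\delta\phi\approx1.136$. It shows neither quantization fringes nor correlations. No ideal measurement with a better resolution and $\delta\phi<\pi$ can remain uncorrelated.
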